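# The stationary current of the disordered exclusion process under Kesten's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the stationary current of the one-dimensional partially asymmetric exclusion process with i.i.d. jump rates, both on an open chain and on a ring at any density. The ratio $A$ of the backward to the forward rate is assumed to satisfy Kesten's condition $\mathbb EA^\alpha=1$. In a system of size $n$, the inverse current divided by $n^{1/(2\alpha)}$ converges to a Fréchet law with index $2\alpha$ and an explicit scale. This confirms predictions of Juhász, Santen and Iglói. We also prove precise large deviations and an asymptotic formula for the current in a given environment. As for partial sums of solutions to stochastic recurrence equations, a single block of logarithmic length determines the answer.

## 1. Introduction

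The exclusion process with random jump rates is a standard model of single-file transport through a disordered medium. Each site of a one-dimensional lattice holds at most one particle. The bond $i$, which joins the sites $i$ and $i+1$, carries the transitions
$$10\to01\ \text{ at rate } r_i,\qquad 01\to10\ \text{ at rate } l_i. \tag{1.1}$$
Here $(r_i,l_i)$, $i\in\mathbb Z$, is an i.i.d. sequence with values in $[\kappa,1]^2$ for some $\kappa>0$. We consider two systems built on the bonds $0,\dots,n-1$:

- the *ring*, where the sites $0$ and $n$ are identified and there are $k$ particles;
- the *open chain*, where the site $0$ is kept occupied and the site $n$ is kept empty.

Given the rates, each is an irreducible finite Markov chain. Its *stationary current* is the mean net number of particles crossing a bond per unit time in the stationary state. We denote it by $J_{n,k}$ for the ring and by $J_n$ for the open chain. These are random variables, and $\mathbb P$ refers to the law of the rates.

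The motion of one particle is well understood. Put $A_i=l_i/r_i$ and $B_i=1/r_i$. If $\mathbb E\log A<0$, the mean time that a particle coming from the left spends at $i$ solves the stochastic recurrence equation $Y_i=A_iY_{i+1}+B_i$. Its tail is given by the following result.

**Theorem 1.1** (Kesten [11], Goldie [7]). *Assume that $\log A$ is nonarithmetic and that $\mathbb EA^\alpha=1$ for some $\alpha>0$. Then $Y=\sum_{i\ge0}A_0\cdots A_{i-1}B_i$ satisfies*
$$\mathbb P\{Y>x\}\sim c_+x^{-\alpha},\qquad x\to\infty,\qquad\text{with } c_+>0. \tag{1.2}$$

The other hypotheses in [7, 11] hold automatically, because $A$ and $B$ are bounded and $B>0$.

Buraczewski, Damek, Mikosch and Zienkiewicz [4] proved that the suitably centered sum $Y_1+\dots+Y_n$ exceeds $x$ with probability asymptotic to a constant times $nx^{-\alpha}$, in a wide range of $x$. Their key idea is that a large value is produced by a product of about $\log x$ consecutive $A_i$'s. One may therefore cut the sequence into blocks of logarithmic length, compute the tail of one block, and discard the event that two blocks are large. Related decompositions into valleys appear in [6].

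Much less is known for many particles, since the stationary law is not explicit. Tripathy and Barma [18], Krug [12], and Harris and Stinchcombe [8] studied the model by heuristic and numerical methods. Juhász, Santen and Iglói [9, 10] argued that the largest barrier determines the current, and that its waiting time is the square root of the waiting time of a single particle. Extreme value statistics then predict a current of order $n^{-1/(2\alpha)}$.

The square root is visible in the exact solution for constant rates with reversed bias [3]. For totally asymmetric dynamics the current stays of order one; see [2, 17]. The closest rigorous work is by Lacoin and Yang [13], who continued the study of mixing times begun by Schmid [16]. For site disorder they proved that the deepest trap limits the particle flow to $n^{-1/(2\alpha)}$, up to logarithmic factors. We know of no published matching lower bound for the stationary current, and of no limit law.

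We obtain both by carrying the block method of [4] over to the current. The obstacle is that $1/J$ is not a sum of local terms. We overcome it with an identity that expresses $J$ through an arbitrary test measure. All unknown weights in this identity are nonnegative, and they add up to one around the system.

Section 2 states the main result and Section 3 proves it. Section 4 applies the same identity to environments with zero or reversed drift. The appendices contain the quoted tools and the tail computation for one block.

## 2. Main result

Define the potential by $V(0)=0$ and $V(i+1)-V(i)=\log A_i$. Under $\widehat{\mathbb E}$ the pairs $(r_i,l_i)$ are i.i.d. with the tilted law $A^\alpha d\mathbb P$, so that $V$ has positive drift.

Let $U=(U(y))$ be a finite or infinite sequence with $\sum_y e^{-|U(y)|}<\infty$. Take independent Bernoulli variables $\chi_y,\chi'_y$ with mean $(1+e^{U(y)})^{-1}$, and set
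$$D=\sum_y(\chi_y-\chi_y'),\qquad \Gamma(U)=\frac{P\{D=1\}}{P\{D=0\}}.$$
The constant in our result is
$$c_*=\alpha c_+^2\ \widehat{\mathbb E}\int_0^\infty \mathbf 1\Big\{s<\min_{j\ge1}V(j)\Big\}\,\Gamma(V-s)^{-2\alpha}\,ds\ \in(0,\infty). \tag{2.1}$$

From now on the rates of the bonds $0,\dots,n-1$ are extended periodically to $\mathbb Z$, and $V$ is the potential of this extension. Let $M=[(\log n)^2]$ and $w=[(\log n)^{1/3}]$. For a site $z$ put
$$Y_z^+=\sum_{i=z}^{z+M-1}B_ie^{V(i)-V(z)},\qquad Y_z^-=\sum_{i=z-M}^{z-1}B_ie^{V(z)-V(i+1)},\qquad s_z=\tfrac12\log\frac{Y_z^+}{Y_z^-}.$$
We call $z$ a *center* if $s_z\ge0$ and $s_{z+j}<0$ for $1\le j\le w$. Its *resistance* is
$$R_z=\frac{\sqrt{Y_z^+Y_z^-}}{\Gamma_z},\qquad \Gamma_z=\Gamma\big((V(y)-V(z)-s_z)_{|y-z|<w}\big).$$
Let $R^*_n$ be the largest resistance of a center, or $0$ if there is no center.

**Theorem 2.1.** *Assume the conditions of Theorem 1.1. Fix $\delta\in(0,1/2)$ and $\gamma>1/(2\alpha)$, and let $k$ range over $[\delta n,(1-\delta)n]$. The following hold as $n\to\infty$.*

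(1) *$J_nR_n^*\to1$ and $\max_k|J_{n,k}R^*_n-1|\to0$ in probability.*

(2) *For $J=J_n$, and uniformly in $k$ for $J=J_{n,k}$,*
$$\sup_{\delta n^{1/(2\alpha)}\le x\le n^\gamma}\left|\frac{\mathbb P\{J<1/x\}}{1-\exp(-c_*nx^{-2\alpha})}-1\right|\to0. \tag{2.2}$$

In particular, $(c_*n)^{-1/(2\alpha)}J^{-1}$ converges in law to the Fréchet distribution $\exp(-t^{-2\alpha})$, $t>0$. Moreover, $\mathbb P\{J<1/x\}\sim c_*nx^{-2\alpha}$ whenever $x\le n^\gamma$ and $x/n^{1/(2\alpha)}\to\infty$. To first order, the current on the ring does not depend on the density.

**Remark 2.2.** The formula for $R_z$ refines the half-filled trap of [9, 10]. Particles leave the trap over its top, against the resistance $Y_z^+$. Holes leave through its bottom, against the resistance $Y_z^-$. The filling level balances the two fluxes, which gives the geometric mean. The number of trapped particles fluctuates like a birth-and-death chain, which gives the factor $\Gamma_z$. We do not study the stationary density profile.

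## 3. Proof of the main result

### 3.1. Notation and the basic identity

Fix $x$ in the range of (2.2). We use the following notation.

- $H=2\log x$, which is of order $\log n$, and $\Delta=(\log n)^{1/4}$. Note that $\log M=o(\Delta)$, $\Delta=o(w)$ and $w^2=o(\log n)$.
- $\beta>0$ is defined by $\mathbb EA^{\alpha/2}=e^{-\alpha\beta}$, and $C_0=1+\log(1/\kappa)$.
- An *interval* $I=[y,y')$ is the set of bonds between $y$ and $y'$. Its *rise* is $V(I)=V(y')-V(y)$. It is *deep* if $V(I)\ge H-\Delta$.
- $e_y$ is the configuration with one particle, at $y$, and $|\eta|$ is the number of particles of $\eta$. On the open chain $e_0=e_n=0$.
- A *jump* $y\to y'$ moves a particle from $y$ to a vacant site $y'>y$. It crosses the bonds of $[y,y')$.
- $c,C$ are positive constants whose values may change. Constants and error terms are uniform in $x$, in $k$ and in the environments considered, and $n$ is large.

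The next two lemmas hold for arbitrary rates. Their proofs are at the end of this subsection.

**Lemma 3.1.** *Consider either system, with current $J$. To each jump $y\to y'$ from a configuration $\sigma$ one can assign a weight $G_{y,y'}(\sigma)\in[0,1]$ with the following properties.*

(i) *The total weight of a sequence of jumps depends only on the initial configuration and on how often each bond is crossed. It equals $1$ if every bond is crossed exactly once.*

(ii) *Write $g_i=G_{i,i+1}$, and let $\eta^i$ be $\eta$ after the jump $i\to i+1$. For every probability measure $m$ on the state space,*
$$J=\sum_{i=0}^{n-1}\ \sum_{\eta:\,\eta_i=1,\,\eta_{i+1}=0}\Theta_i(\eta)\,g_i(\eta),\qquad \Theta_i(\eta)=r_im(\eta)-l_im(\eta^i). \tag{3.1}$$
*For the two boundary bonds of the open chain, the second term of $\Theta_i$ is absent.*

*Moreover, $J_{n,k}\le J_n$.*

We set $g_i(\eta)=0$ when the jump $i\to i+1$ is impossible. The second lemma is a form of the moving particle argument; compare [15].

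**Lemma 3.2.** *A jump $y\to y'$ from $\sigma$ can be replaced by nearest-neighbor jumps that cross each bond of $[y,y')$ once. This can be done so that all configurations visited have the form*
$$\sigma-e_y+e_p+e_{p'}-e_{p''}, \tag{3.2}$$
*and also so that they all have the form*
$$\sigma+e_{y'}-e_p-e_{p'}+e_{p''}, \tag{3.3}$$
*with $p,p',p''\in[y,y']$.*

The rest of the proof has five parts.

- Section 3.2 describes the potential near a deep interval.
- Section 3.3 gives the law of $R_n^*$.
- Section 3.4 builds a test measure for one block and bounds $J_n$ from above.
- Section 3.5 joins the test measures of all blocks and bounds $J_{n,k}$ from below.
- Section 3.6 combines these results.

*Proof of Lemma 3.1.* Describe a configuration by an integer height function on the bonds, with $h(i-1)-h(i)=\eta_i$. A particle crossing the bond $i$ to the right raises $h(i)$ by one. On the ring, heights are defined on $\mathbb Z$ and updated periodically. At rates $r_i$ and $l_i$, respectively, $h(i)$ is replaced by
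$$\min\{h(i)+1,\ h(i-1),\ h(i+1)+1\}\quad\text{and}\quad\max\{h(i)-1,\ h(i-1)-1,\ h(i+1)\}.$$
At a boundary bond of the open chain only the first update occurs, with the missing neighbor omitted.

These maps are monotone and commute with adding constants. Hence
$$F(h)=\lim_{t\to\infty}\big(E_h[h_t(0)]-Jt\big)$$
is nondecreasing and satisfies $F(h+1)=F(h)+1$. To see that the limit exists, let $j(\eta)$ be the net jump rate across the bond $0$. Then $F(h)=h(0)+\int_0^\infty(E_\eta[j(\eta_t)]-J)\,dt$, and the integrand decays exponentially. This formula also gives $\mathcal LF=J$, where $\mathcal L$ is the generator.

Let $G_{y,y'}$ be the increment of $F$ under the jump. Then (i) is clear, and (3.1) is the average of $\mathcal LF=J$ under $m$.

Finally, evaluate the function $F$ of the open chain along the ring dynamics. At the bonds $0$ and $n-1$ the ring suppresses some upward moves and adds downward ones. So $F$ has drift at most $J_n$. As $F-h(0)$ is bounded, $J_{n,k}\le J_n$. ∎

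*Proof of Lemma 3.2.* Put $\xi=\sigma-e_y$, and let $p<p'$ be consecutive vacant sites of $\xi$ in $[y,y']$. To pass from $\xi+e_p$ to $\xi+e_{p'}$, move the hole at $p'$ step by step back to $p$. The configurations visited are $\xi+e_p+e_{p'}-e_{p''}$. Doing this for all such pairs, from left to right, gives (3.2). Reflecting space and exchanging particles with holes gives (3.3). ∎

### 3.2. The potential near a deep interval

Choose $L$ with $\mathbb P\{Y>L/2\}\le\delta/16$. Let $\mathcal G$ be the event that the following four conditions hold.

**(G1)** Whenever $I_1,I_2,I_3$ are disjoint, possibly empty intervals inside a common interval of length $10M$,
$$V(I_1)+V(I_2)+\tfrac12V(I_3)+\beta|I_3|\le H+\Delta.$$

**(G2)** There are no disjoint intervals $I,I'$ of length at most $M$, within distance $10e^w$ of each other, such that $I$ is deep and $V(I')\ge2w/\alpha$.

**(G3)** There are at most $e^{3\alpha\Delta}$ deep intervals of length at most $M$ per period. None is within distance $M$ of $n\mathbb Z$.

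**(G4)** At most $\delta n/4$ sites $y$ per period have $Y_y^++Y_y^->L$.

**Lemma 3.3.** *$\mathbb P(\mathcal G^c)=o(nx^{-2\alpha})$. The probability that (G1) fails within distance $10M$ of a given site is at most $CM^6e^{-\alpha\Delta}x^{-2\alpha}$.*

*Proof.* Any $n$ consecutive bonds are i.i.d., and $e^{-\alpha H}=x^{-2\alpha}$. The exponential of $\alpha$ times the left-hand side of (G1) has mean one. Markov's inequality and a union bound therefore handle (G1).

Likewise, $\mathbb P\{V(I)\ge t\}\le e^{-\alpha t}$. So (G2) fails with probability at most $CnM^2e^{w+\alpha\Delta-2w}x^{-2\alpha}$, and (G3) with probability at most $C(nMe^{-2\alpha\Delta}+M^2e^{\alpha\Delta})x^{-2\alpha}$.

The count in (G4) has mean at most $\delta n/8$, and one bond affects at most $2M$ sites. By the bounded differences inequality, (G4) fails with probability at most $e^{-cn/M^2}$. ∎

Since $Y^\pm\ge1$, we have $Y_z^+\le2\kappa^{-1}Y_{z+1}^+$ and $Y^-_{z+1}\le2\kappa^{-1}Y^-_z$. Together with Lemma A.2, this shows that every center satisfies
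$$0\le s_z\le C_0,\qquad c\le\Gamma_z\le1. \tag{3.4}$$
A center is called a *trap* if it lies in $[u,v]$ for some deep interval $[u,v)$.

**Lemma 3.4.** *On $\mathcal G$ the following hold.*

(a) *$V(I)\le C\log n-\beta|I|$ for every interval $I$.*

(b) *Let $[u,v)$ be deep. Then*
$$V(I)\ge2\beta|I|-4\Delta\quad\text{for } I\subset[u,v), \tag{3.5}$$
$$V(I)\le-2\beta|I|+4\Delta\quad\text{for } I\subset[u-4M,u)\text{ or } I\subset[v,v+4M). \tag{3.6}$$

(c) *In this situation $[u,v]$ contains exactly one center $z$. Both $V([u,z))$ and $V([z,v))$ equal $H/2+O(\Delta)$.*

(d) *Every center with $R_z>x/2$ is a trap. Distinct traps are more than $9e^w$ apart.*

*Furthermore, in any environment, if two centers with resistance above $x/2$ are within distance $3M$, then (G1) fails within distance $10M$ of each of them.*

*Proof.* (a) Use (G1) with $I_1=I_2=\emptyset$. Cut longer intervals into pieces of length between $5M$ and $10M$.

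(b) For (3.5), take $I_3=I$ and let $I_1,I_2$ be the two remaining parts of $[u,v)$. For (3.6), take $I_1=[u,v)$ and $I_3=I$.

(c) By (b), for $y\in[u,v]$,
$$\log Y_y^+=V(v)-V(y)+O(\Delta),\qquad \log Y_y^-=V(y)-V(u)+O(\Delta).$$
Hence $s_y=\frac12(V(u)+V(v))-V(y)+O(\Delta)$. In particular $s_u>0$, and $s_y<0$ on $[v-w,v]$. So the last $z\in[u,v]$ with $s_z\ge0$ is a center.

By (3.4), every center in $[u,v]$ has height $\frac12(V(u)+V(v))+O(\Delta)$. By (3.5), two of them would be within distance $O(\Delta)<w$, which the definition of a center excludes. Since $|V([u,v))-H|\le\Delta$, the claim on the rises follows.

(d) If $R_z>x/2$, then $Y_z^\pm\ge cx$ by (3.4). So there are intervals $[u,z)$ and $[z,v)$ of length at most $M$, each with rise at least $(H-\Delta)/2$. Thus $z$ is a trap.

A second trap $z'>z$ lies to the right of $v$, by (c), and starts an interval of rise $H/2+O(\Delta)$. If $z'\le z+9e^w$, this contradicts (G2). If $z'\le z+3M$ and both resistances exceed $x/2$, it contradicts (3.6). The case $z'<z$ is symmetric. This last argument uses (G1) only within distance $10M$ of $z$. ∎

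### 3.3. The tail of the largest resistance

Let $E_z(x)$ be the event that $z$ is a center and $R_z>x$. The following estimate plays the role of the one-block asymptotics in [4]. It is proved in Appendix B.

**Proposition 3.5.** *For fixed $0<\gamma_1<\gamma_2$, we have $\mathbb P(E_0(x))\sim c_*x^{-2\alpha}$ uniformly for $n^{\gamma_1}\le x\le n^{\gamma_2}$.*

**Proposition 3.6.** *For fixed $t>1/2$, uniformly in the range of (2.2),*
$$\mathbb P\{R_n^*>tx\}=1-\exp\big(-c_*n(tx)^{-2\alpha}\big)+o(nx^{-2\alpha}).$$

*Proof.* The event $E_z(tx)$ depends on the bonds in $[z-M,z+M+w)$. Apply Lemma A.1(3) with neighborhoods of radius $3M$. By Proposition 3.5, the first error term is $O(nMx^{-4\alpha})$. By Lemmas 3.3 and 3.4, the second is $O(nM^7e^{-\alpha\Delta}x^{-2\alpha})$. ∎

### 3.4. One block and the upper bound for the current

Work on $\mathcal G$. Let $z$ be a trap, with deep interval $[u,v)$, and put $\theta=V(z)+s_z$. Let $a$ be the last site before $u$ with $V(a)\ge\theta-w$. Let $b$ be the first site after $v$ with $V(b)\le\theta+w$. The *block* of $z$ is $[a,b]$, and by Lemma 3.4 it has length at most $C\log n$. We split its sites into
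$$I^-=[a,z-w],\qquad I^0=(z-w,z+w),\qquad I^+=[z+w,b].$$
The bonds inside $I^-$ or $I^+$ are called *barrier bonds*. By (3.5), $V-\theta\le-cw$ on $I^-$ and $V-\theta\ge cw$ on $I^+$. Put
$$\rho^+=\sum_{i=z+w}^{b-1}B_ie^{V(i)-\theta},\qquad \rho^-=\sum_{i=a}^{z-w-1}B_ie^{\theta-V(i+1)}.$$
By (3.6), these sums differ from $e^{-s_z}Y_z^+$ and $e^{s_z}Y_z^-$ by at most $Me^{Cw}$. Therefore $\rho^\pm\sim\sqrt{Y_z^+Y_z^-}$.

For $\varepsilon\in\{0,1/M\}$, define $U(y)=V(y)-\theta+\varepsilon(y-z)$ for $|y-z|\le w$, and
$$e^{-U(y)}=e^{\theta-V(y)-\varepsilon w}\Big(\varepsilon+\frac{1-\varepsilon}{\rho^+}\sum_{i=y}^{b-1}B_ie^{V(i)-\theta}\Big),\qquad y\in I^+,$$
$$e^{U(y)}=e^{V(y)-\theta-\varepsilon w}\Big(\varepsilon+\frac{1-\varepsilon}{\rho^-}\sum_{i=a}^{y-1}B_ie^{\theta-V(i+1)}\Big),\qquad y\in I^-.$$
The definitions agree at $z\pm w$. Put $c^\pm=(1-\varepsilon)e^{-\varepsilon w}/\rho^\pm$. Since $r_ie^{V(i+1)}=l_ie^{V(i)}$, the barrier bonds satisfy
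$$r_ie^{-U(i)}-l_ie^{-U(i+1)}=c^+\ \text{ in } I^+,\qquad r_ie^{U(i+1)}-l_ie^{U(i)}=c^-\ \text{ in } I^-. \tag{3.7}$$
For $\varepsilon=0$ we have $U(a)=-\infty$ and $U(b)=\infty$. For $\varepsilon=1/M$ we have $|U(a)|,|U(b)|\le2w$.

Let $\nu$ be the product measure on the block with densities $(1+e^{U(y)})^{-1}$. Let $\Omega_z$ be the event that $I^-$ is full and $I^+$ is empty, so that $\nu(\Omega_z^c)\le e^{-cw}$. Let $q_j$ be the $\nu$-probability that $I^0$ contains $j$ particles. Let $N$ be the number of particles in the block minus $|I^-|$. The test measure of the block is
$$m_z(\eta)=Z^{-1}\nu(\eta)\,W(N(\eta)),\qquad W(j)=q_j+e^{-w},$$
where $Z$ normalizes.

We have $Z=\sum_jq_j^2+O(e^{-cw})$ and $\sum_jq_j^2\ge1/(2w)$. Changing $\varepsilon$ from $0$ to $1/M$ multiplies each $q_j$ by $e^{O(w^2/M)}$. In both cases, therefore,
$$\frac{c^\pm}{Z}\sum_jq_jq_{j+1}\sim\frac1{R_z}. \tag{3.8}$$

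Now let $m=m_z\otimes\bar m$, where $\bar m$ is any measure on the configurations outside the block. By (3.7), for a barrier bond $i$,
$$\begin{aligned}\Theta_i(\xi+e_i)&=c^+Z^{-1}\nu(\xi)\,W(N(\xi)+1)\,\bar m(\xi)&&\text{in } I^+,\text{ if }\xi_i=\xi_{i+1}=0,\\ \Theta_i(\xi-e_{i+1})&=c^-Z^{-1}\nu(\xi)\,W(N(\xi)-1)\,\bar m(\xi)&&\text{in } I^-,\text{ if }\xi_i=\xi_{i+1}=1.\end{aligned} \tag{3.9}$$
The right-hand sides do not depend on $i$. For $\xi\in\Omega_z$, the corresponding weights $g_i$ add up over $I^+$ and over $I^-$ to
$$t(\xi)=G_{z+w,b}(\xi+e_{z+w})\quad\text{and}\quad t'(\xi)=G_{a,z-w}(\xi-e_{z-w}).$$

Let $\pi_j$ be $\nu$ conditioned on $\Omega_z\cap\{N=j\}$, for $0\le j<2w$. By Lemma A.1(1), we can couple $\xi\sim\pi_j$ with a site $y^*\in I^0$ so that $\xi+e_{y^*}\sim\pi_{j+1}$.

Let $y^-<a$ and $y^+>b$ be vacant in $\xi$, or let them be the two ends of the open chain. Starting from $\xi+e_{y^-}$, perform the six jumps
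$$z-w\to y^*,\quad a\to z-w,\quad y^-\to a,\quad y^*\to z+w,\quad z+w\to b,\quad b\to y^+. \tag{3.10}$$
They cross each bond of $[y^-,y^+)$ once. The second has weight $t'(\xi+e_{y^*}+e_{y^-})$ and the fifth has weight $t(\xi)$.

**Proposition 3.7.** *On $\mathcal G$, every trap $z$ satisfies $J_n\le(1+o(1))/R_z$.*

*Proof.* By (G3), we may assume that the block lies in $[1,n-1]$. Take $\varepsilon=0$. Let $m$ be $m_z$ on the block, with all sites to its left occupied and all sites to its right empty. Then $\Theta_i$ vanishes except on the barrier bonds.

Insert (3.9) into (3.1). The terms with $\xi\notin\Omega_z$ contribute at most $CM(c^++c^-)e^{-cw}/Z=o(1/R_z)$. Replacing $W$ by $q$ causes an error of the same order. With $\lambda_j=q_jq_{j+1}/\sum_iq_iq_{i+1}$, relation (3.8) gives
$$R_zJ_n\le(1+o(1))\sum_j\lambda_j\big(\pi_j(t)+\pi_{j+1}(t')\big)+o(1).$$
Apply (3.10) with $y^-=0$ and $y^+=n$. The six weights are nonnegative and have sum one. Hence $\pi_j(t)+\pi_{j+1}(t')\le1$. ∎

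### 3.5. The lower bound for the current

**Proposition 3.8.** *On $\mathcal G$, if $J_{n,k}<1/x$, then there is a trap and*
$$J_{n,k}\max_{z\text{ trap}}R_z\ge1-o(1).$$

*Proof.* Write $J=J_{n,k}$. Take $\varepsilon=1/M$ and $\widetilde V(y)=V(y)+\varepsilon y$. Sums over traps and bonds run over one period.

*Step 1: The test measure.* The maximal stretches of sites outside the blocks are called *segments*. If there is no trap, the only segment is $\mathbb Z$. On a segment put
$$U_0(y)=\widetilde V(y)-\tfrac12\min_{y'\le y}\widetilde V(y')-\tfrac12\max_{y'\ge y}\widetilde V(y'), \tag{3.11}$$
with the extrema taken over the segment. By Lemma 3.4(a), they are attained within distance $C\log n$ of $y$.

Thus $2U_0(y)$ is the difference of two nonnegative rises of $\widetilde V$. A segment contains no deep interval, so $|U_0|\le(H-\Delta+1)/2$. We have $U_0\le0$ at the minimizing site in (3.11), and $U_0\ge0$ at the maximizing site. Since $U_0$ is $C_0$-Lipschitz, any $M$ consecutive sites of a segment include one with $|U_0|\le C_0$.

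Let $\vartheta\in[-C_1,C_1]$, where the constant $C_1$ is chosen below. On the segment $[b+1,a'-1]$ between two blocks, define
$$U(y)=\max\Big\{\min\big\{U_0(y)+\vartheta,\ \widetilde V(y)-\widetilde V(a'-1)-4w\big\},\ \widetilde V(y)-\widetilde V(b+1)+4w\Big\}.$$
If there is no trap, put $U=U_0+\vartheta$. A *Fermi site* is a site of a segment with $|U|\le C_0+C_1$. Lemma 3.4(a) and (G2) give the following properties.

- **(P1)** On each segment, $U-\widetilde V$ is nondecreasing and $U$ is $C_0$-Lipschitz. Also $U(a'-1)\le-4w$ and $U(b+1)\ge4w$.
- **(P2)** $U=U_0+\vartheta$ at distance more than $M$ from the blocks. On the segments, $|U|\le Cw$ within distance $2e^w$ of a block, and $|U|\le K:=(H-\Delta)/2+C$ everywhere.
- **(P3)** Any $4M$ consecutive sites of a segment include a Fermi site. Strictly between two consecutive Fermi sites of a segment, $U$ has constant sign.

Let $m^\circ$ be the product of the measures $m_z$ and of Bernoulli laws with densities $(1+e^{U(y)})^{-1}$ on the segments. The blocks contain $n^{o(1)}$ sites in total. By (G4), all but $\delta n/4+o(n)$ sites have $|U_0|\le\log L+1$. So for $C_1$ large we can choose $\vartheta$ such that $|\eta|$ has $m^\circ$-mean $k$. The variance of $|\eta|$ is then of order $n$.

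Let $\bar m$ be the marginal of $m^\circ$ outside a given block. Condition on the blocks and apply Lemma A.1(2). For $|\ell-k|\le M$ we obtain
$$\bar m\{|\eta|=\ell\}\sim m^\circ\{|\eta|=\ell\}\sim m^\circ\{|\eta|=k\}\ge cn^{-1/2}. \tag{3.12}$$
Our test measure is $m=m^\circ(\,\cdot\mid|\eta|=k)$.

*Step 2: The identity.* Call a bond *ordinary* if it is not a barrier bond. For an ordinary bond inside a segment or a block,
$$\frac{l_im(\eta^i)}{r_im(\eta)}=A_ie^{U(i)-U(i+1)}\le e^{-\varepsilon}.$$
For a bond joining a segment to a block, this ratio is at most $\kappa^{-1}e^{-2w}\cdot2e^w$. Here we used (P1) and the fact that ratios of values of $W$ are at most $2e^w$. So $\Theta_i\ge\kappa m/(2M)$ on all ordinary bonds. On the barrier bonds $\Theta_i\ge0$, by (3.9).

For a given trap, let $m^{j,\ell}$ be the following law. The block has law $\pi_j$. The rest is independent of it and has law $\bar m$, conditioned so that the total number of particles is $\ell$. Put
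$$t_j=m^{j,k-1}(t),\qquad t_j'=m^{j,k+1}(t'),\qquad T_z=\sum_j\lambda_j(t_j+t'_{j+1}),$$
with $\lambda_j$ as in Proposition 3.7. In (3.9) keep only $\xi\in\Omega_z$, and use $W\ge q$, (3.8) and (3.12). Then (3.1) yields
$$J\ge\frac{\kappa}{2M}\sum_{i\text{ ordinary}}m(g_i)+(1-o(1))\sum_z\frac{T_z}{R_z}. \tag{3.13}$$
In particular,
$$\sum_{i\text{ ordinary}}m(g_i)\le CM/x. \tag{3.14}$$
It remains to prove that $\sum_zT_z\ge1-o(1)$. We do so by moving one extra particle around the ring.

*Step 3: The segments carry no weight.* Let $\xi\sim m^\circ(\,\cdot\mid|\xi|=k-1)$. Put
$$\Xi=\sum G_{p,p'}(\xi+e_p),$$
where the sum runs over the pairs $p<p'$ of consecutive vacant Fermi sites in a common segment. By Lemma 3.1(i), $\Xi\le1$. We claim that $E\,\Xi\to0$.

By (P3) and (3.12), with probability $1-o(1)$ all these pairs satisfy $p'-p\le CM^2$. Work on this event. To go from $\xi+e_p$ to $\xi+e_{p'}$, move the hole from $p'$ back to $p$ along the Fermi sites in between, which are all occupied. The configurations $\xi+e_p+e_{p'}-e_{p''}$ visited in this way have $m^\circ$-weight at least $c\,m^\circ(\xi)$.

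Each of these moves is a jump between consecutive Fermi sites. Resolve it by (3.2) if $U<0$ between them, and by (3.3) otherwise. In either case, only one of the four modified sites can raise the energy $\sum_yU(y)\eta_y$ by more than a constant, and it raises it by at most $K$.

Thus $\Xi=\sum_ig_i(\zeta_i)$, where the sum runs over distinct ordinary bonds. Each $\zeta_i$ differs from $\xi$ at no more than seven sites, all within distance $CM^2$ of $i$, and $m^\circ(\xi)\le Ce^Km^\circ(\zeta_i)$. Given $i$ and $\zeta_i$, there are at most $CM^{14}$ possibilities for $\xi$. By (3.12) and (3.14),
$$E\,\Xi\le CM^{14}e^K\sum_{i\text{ ordinary}}m(g_i)+o(1)\le CM^{15}e^{-\Delta/2}+o(1)\to0. \tag{3.15}$$
If there were no trap, $\Xi$ would equal one with probability $1-o(1)$. So a trap exists.

*Step 4: Buffers.* For a trap with block $[a,b]$, let $S^0$, $S^-$, $S^+$ be the sets of Fermi sites in
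$$[a-2e^w,a-e^w),\qquad[a-e^w,a),\qquad(b,b+e^w],$$
respectively. Each has at least $ce^w/M$ elements. A *pick* in such a set $S$ is a vacant site $y\in S$, chosen with probability proportional to $e^{-U(y)}$. The event that $S$ has no vacant site has probability $o(e^{-w})$, and it is absorbed in the errors below.

Write $\bar m_\ell=\bar m(\,\cdot\mid|\eta|=\ell)$. We claim that, for $|\ell-k|<M$,
$$\xi\sim\bar m_\ell,\ \ y\text{ a pick in }S\quad\Longrightarrow\quad\|\mathrm{Law}(\xi+e_y)-\bar m_{\ell+1}\|_{TV}\le e^{-cw}. \tag{3.16}$$
Indeed, put $\Sigma(\zeta)=\sum_{y\in S}e^{-U(y)}(1-\zeta_y)$. Then
$$P\{\xi+e_y=\zeta\}=\Lambda\,\bar m_{\ell+1}(\zeta)\sum_{y\in S}\frac{\zeta_y}{\Sigma(\zeta)+e^{-U(y)}},$$
with a constant $\Lambda$. Under $\bar m$, the sums $\Sigma(\zeta)$ and $\sum_{y\in S}\zeta_y$ have the same mean, which is of order $|S|$. By Hoeffding's inequality and (3.12), both are within $2|S|^{3/4}$ of this mean, except with probability $Cn^{1/2}\exp(-c|S|^{1/2})$. This holds under both laws in (3.16). Outside the exceptional set, the density is $\Lambda(1+O(|S|^{-1/4}))$. It follows that $\Lambda=1+O(|S|^{-1/4})$, and (3.16) is proved.

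Now take $\xi$ as in Step 3, make picks $y_z^\pm$ in $S^\pm$ for every trap, and put
$$\omega_z=E\,G_{y_z^-,y_z^+}(\xi+e_{y_z^-}).$$
Move an extra particle once around the ring through all these sites. Lemma 3.1(i) and (3.15) give
$$\sum_z\omega_z\ge1-o(1). \tag{3.17}$$

*Step 5: The weight of a block does not depend on its filling.* Fix a trap. Define $\omega^j$ in the same way as $\omega_z$, but with $\xi\sim m^{j,k-1}$. The event $\Omega_z$ fails with probability at most $e^{-cw}$. So $\omega_z$ is within $e^{-cw}$ of a convex combination of the $\omega^j$.

Let $\chi\sim m^{j,k-2}$, with its block part coupled to $y^*$ as in Section 3.4. Let $y^0,y^-,y^+$ be picks in $S^0,S^-,S^+$. Then $\chi+e_{y^*}\sim m^{j+1,k-1}$. By (3.16), the law of $\chi+e_{y^0}$ is within $e^{-cw}$ of $m^{j,k-1}$. Hence
$$\omega^{j+1}-\omega^j=E\big[G_{y^-,y^+}(\chi+e_{y^*}+e_{y^-})-G_{y^-,y^+}(\chi+e_{y^0}+e_{y^-})\big]+O(e^{-cw}).$$
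The jumps $y^0\to y^*$ and $y^-\to y^+$ can be performed in either order. By Lemma 3.1(i), the expectation therefore equals
$$E\big[G_{y^0,y^*}(\chi+e_{y^0}+e_{y^+})-G_{y^0,y^*}(\chi+e_{y^0}+e_{y^-})\big].$$
This is the difference of the means of one $[0,1]$-valued function, evaluated at the outside parts of $\chi+e_{y^+}$ and $\chi+e_{y^-}$. By (3.16), their laws are within $2e^{-cw}$ of each other. As $j$ takes only $2w$ values, we conclude that
$$|\omega_z-\omega^j|\le e^{-cw}\qquad\text{for all } j. \tag{3.18}$$

*Step 6: Crossing a block.* Let $\xi\sim m^{j,k-1}$ with $j\le2w-2$, and split the jump $y^-\to y^+$ as in (3.10). The fifth jump has mean weight $t_j$. By (3.16), the second has mean weight $t'_{j+1}+O(e^{-cw})$.

The other four jumps cross only ordinary bonds. Resolve them by Lemma 3.2. Every configuration visited differs from $\xi$ at a bounded number of sites of
$$Q=[a-e^w,a]\cup[z-w,z+w]\cup[b,b+e^w].$$
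On $Q$ we have $|U|\le Cw$, so changing one site changes $m^\circ$ by a factor at most $e^{Cw}$. Also $|Q|\le3e^w$. Finally, $q_j\ge e^{-Cw^2}$, so by (3.12) the law of $\xi$ is at most $e^{Cw^2}m^\circ/m^\circ\{|\eta|=k\}$.

It follows that the configuration from which a given ordinary bond is crossed has law at most $e^{Cw^2}m$. By (3.14), the four jumps have total mean weight at most $e^{Cw^2}M/x\le n^{-c}$. Thus
$$\omega^j\le t_j+t'_{j+1}+e^{-cw}.$$
Average with the weights $\lambda_j$ and use (3.18) to get $\omega_z\le T_z+e^{-cw}$. There are at most $e^{3\alpha\Delta}$ traps, and $\Delta=o(w)$. So (3.17) gives $\sum_zT_z\ge1-o(1)$, and (3.13) completes the proof. ∎

### 3.6. Completion of the proof of Theorem 2.1

Fix $\tau\in(0,1/2)$. By Lemma 3.1, Lemma 3.4(d) and Propositions 3.7 and 3.8, on $\mathcal G$ and for large $n$,
$$\{R_n^*>(1+\tau)x\}\subset\{J_n<1/x\}\subset\{J_{n,k}<1/x\}\subset\{R_n^*>(1-\tau)x\}.$$
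In the range of (2.2), $nx^{-2\alpha}$ is bounded, so $1-\exp(-c_*nx^{-2\alpha})$ is of order $nx^{-2\alpha}$. Apply Lemma 3.3 and Proposition 3.6, and let $\tau\to0$. This proves (2).

For (1), take $x=\delta'n^{1/(2\alpha)}$ with $\delta'\le\delta$, and use the preceding results with $\delta'$ in place of $\delta$. On $\mathcal G\cap\{R_n^*>2x\}$ the two propositions give, for all $k$ at once,
$$1-o(1)\le J_{n,k}R_n^*\le J_nR_n^*\le1+o(1).$$
The probability of this event tends to $1-\exp(-c_*(2\delta')^{-2\alpha})$. Let $\delta'\to0$. ∎

## 4. Zero and reversed drift

Without Kesten's condition, the identity (3.1) still determines the current of the open chain up to a polynomial factor. Put
$$H_n=\max_{1\le u\le v\le n-1}\big(V(v)-V(u)\big).$$

**Theorem 4.1.** *For arbitrary rates in $[\kappa,1]$,*
$$c\,n^{-8}e^{-H_n/2}\le J_n\le2e^{-H_n/2}, \tag{4.1}$$
*where $c$ depends only on $\kappa$. For i.i.d. rates this has two consequences.*

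(1) *If $\mathbb E\log A=0$ and $\sigma^2=\mathrm{var}(\log A)>0$, then $-n^{-1/2}\log J_n$ converges in law to $\frac\sigma2\max_{t\le1}|\mathsf W_t|$, where $\mathsf W$ is a standard Brownian motion.*

(2) *If $\mathbb E\log A>0$, then $-n^{-1}\log J_n\to\frac12\mathbb E\log A$ a.s.*

*Proof.* Let $u,v$ attain $H_n$. Let $m$ be full to the left of $u$ and empty to the right of $v$. On $[u,v]$, let it be the product measure with densities $(1+e^U)^{-1}$, where $U=V-\frac12(V(u)+V(v))$. Only the bonds $u-1$ and $v$ contribute to (3.1). Hence
$$J_n\le m\{\eta_u=0\}+m\{\eta_v=1\}\le2e^{-H_n/2}.$$

For the lower bound, use (3.11) on $[1,n-1]$ with $\varepsilon=1/n$. Let $m$ be the product measure with $U=U_0$. Then $|U|\le(H_n+1)/2$, and $\Theta_i\ge\kappa m/(2n)$ on every bond. So $\sum_im(g_i)\le CnJ_n$.

Let $\xi\sim m$. Regard $0$ and $n$ as vacant Fermi sites with $U=0$, and move an extra particle from $0$ to $n$ as in Step 3 above. The total weight is one. Each $\zeta_i$ differs from $\xi$ at no more than seven sites, and $m(\xi)\le Ce^{H_n/2}m(\zeta_i)$. Therefore $1\le Cn^7e^{H_n/2}\sum_im(g_i)$, which proves (4.1).

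Statement (1) follows from Donsker's theorem and Lévy's theorem on reflected Brownian motion. Statement (2) follows from the strong law of large numbers. ∎

## Appendix A. Facts on Bernoulli variables

**Lemma A.1.** *In (1) and (2), let $\chi_1,\dots,\chi_d$ be independent nondegenerate Bernoulli variables. Let their sum $S$ have mean $\mu$ and variance $\sigma^2$.*

(1) (Efron [5], with Strassen's theorem.) *For $0\le j<d$, the conditional laws of $\chi$ given $S=j$ and given $S=j+1$ can be coupled so that the two vectors differ in exactly one coordinate.*

(2) (See Pitman [14].) *With $\phi$ the standard normal density and an absolute constant $C$,*
$$\sup_j\big|\sigma P\{S=j\}-\phi((j-\mu)/\sigma)\big|\le C/\sigma.$$

(3) (Arratia, Goldstein and Gordon [1].) *Let $(E_z)$ be finitely many events. Suppose that each $E_z$ is independent of the $\sigma$-field generated by the $E_{z'}$ with $z'$ outside a set $\mathcal N_z\ni z$. Then*
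$$\Big|P\Big(\bigcap_zE_z^c\Big)-e^{-\sum_zP(E_z)}\Big|\le\sum_z\sum_{z'\in\mathcal N_z}P(E_z)P(E_{z'})+\sum_z\sum_{z'\in\mathcal N_z\setminus\{z\}}P(E_z\cap E_{z'}).$$

**Lemma A.2.** *We always have $\Gamma(U)\le1$. If $|U(y)|\le C_0$ for some $y$, then $\Gamma(U)\ge c$, where $c>0$ depends only on $C_0$.*

*Proof.* For finite $U$, let $q$ be the law of $\sum_y\chi_y$. Then $\Gamma=\sum_jq_jq_{j+1}/\sum_jq_j^2\le1$ by the Cauchy–Schwarz inequality. The infinite case follows by taking limits.

For the lower bound, put $D'=D-(\chi_y-\chi_y')$, which is symmetric. Then
$$P\{D=1\}\ge cP\{D'\in\{0,1\}\}\qquad\text{and}\qquad P\{D=0\}\le P\{D'\in\{0,1\}\}.\qquad ∎$$

## Appendix B. Proof of Proposition 3.5

It suffices to argue along an arbitrary sequence $x=x_n\in[n^{\gamma_1},n^{\gamma_2}]$. The event $E_0(x)$ involves only i.i.d. bonds.

*Truncation.* The variables $Y_0^+$ and $Y_0^-$ are independent. Each is distributed as the sum of the first $M$ terms of $Y$. By Markov's inequality with exponent $\alpha/2$, the remainder of $Y$ after $M/2$ terms exceeds one with probability at most $Ce^{-cM}$. So (1.2) holds for all truncations with at least $M/2$ terms, uniformly at levels between two positive powers of $n$.

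By (3.4), there is a constant $\tau>0$ such that
$$E_0(x)\subset\mathcal A:=\{Y_0^+>\tau x,\ Y_0^->\tau x\},\qquad \mathbb P(\mathcal A)\sim c_+^2(\tau x)^{-2\alpha}.$$

*The conditional limit.* For $1\le j\le w$, write $Y_0^+=O(e^{Cj})+e^{V(j)}Y'$. Here $Y'$ is a truncated copy of $Y$, independent of the first $j$ bonds. For fixed $j$, fixed $t>0$ and bounded $\psi$, dominated convergence gives
$$x^\alpha\,\mathbb E\big[\psi(V(1),\dots,V(j));\,Y_0^+>tx\big]\to c_+t^{-\alpha}\,\widehat{\mathbb E}\,\psi(V(1),\dots,V(j)).$$
The same argument applies to the left of $0$. Hence, conditionally on $\mathcal A$, the finite-dimensional laws of $(Y_0^+/x,Y_0^-/x,V)$ converge to those of $(y_1,y_2,\widehat V)$. The three limits are independent. The $y_i$ are Pareto on $(\tau,\infty)$ with index $\alpha$, and $\widehat V$ is the tilted potential.

*Distant sites.* The same decomposition gives, uniformly in $j\le w$,
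$$\mathbb E\big[e^{-\alpha V(j)/2};\,Y_0^+>\tau x\big]\le Cx^{-\alpha}\,\mathbb Ee^{\alpha V(j)/2}=Cx^{-\alpha}e^{-\alpha\beta j}.$$
Therefore $\mathbb P\{V(j)<\beta j\mid\mathcal A\}\le Ce^{-\alpha\beta j/2}$. The same bound holds for the event $V(-j)>-\beta j$.

So the sites with $j_0<|y|<w$ contribute to the variable $D$ in the definition of $\Gamma_0$ with a probability that tends to zero as $j_0\to\infty$, uniformly in $n$. In the same sense, they do not affect $\min_{1\le j\le w}V(j)$.

Outside an event of probability $Ce^{-cM}$, we also have, for all $j\le w$,
$$Y_j^+=e^{-V(j)}Y_0^++O(e^{Cw}),\qquad Y_j^-=e^{V(j)}Y_0^-+O(e^{Cw}).$$
On $\mathcal A$ this gives $s_j=s_0-V(j)+o(1)$.

*Conclusion.* Put $y_1=e^{t+s}$ and $y_2=e^{t-s}$. We have shown that, conditionally on $\mathcal A$,
$$\Big(s_0,\ \max_{1\le j\le w}s_j,\ R_0/x\Big)\ \text{ converges in law to }\ \Big(s,\ s-\min_{j\ge1}\widehat V(j),\ e^t/\Gamma(\widehat V-s)\Big).$$
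The pair $(s,t)$ has a density and is independent of $\widehat V$. So the boundary of the limiting event is a null set. Since $dy_1\,dy_2/(y_1y_2)=2\,ds\,dt$, we obtain
$$x^{2\alpha}\,\mathbb P(E_0(x))\to2\alpha^2c_+^2\ \widehat{\mathbb E}\int_0^\infty\mathbf 1\Big\{s<\min_{j\ge1}V(j)\Big\}\int_{\log\Gamma(V-s)}^\infty e^{-2\alpha t}\,dt\,ds=c_*.$$
The constant is finite because $V(1)\le C_0$ and $\Gamma\ge c$ on the range of integration. It is positive because a random walk with positive drift stays positive with positive probability. ∎
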